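\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ctd}{t_\Psi}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lvol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Cycle Todd classes of toric varieties by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pommersheim and Thomas used a rigid complement map and a resolution of
singularities to construct a cycle representing the Todd class of a toric
variety. They proved that this cycle is independent of the resolution, and so
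obtained a constructive answer to a question of Danilov. We give a short,
elementary proof of their theorem in full generality. The coefficient of a
cone is the constant term in a partial fraction expansion of a rational
function attached to that cone, and restriction to a line shows that this
constant term is unique.
\end{abstract}

\maketitle

\section{Introduction}

In his 1978 survey of toric varieties, Danilov \cite{Dan} raised the problem
of finding rational numbers $\mu(\sigma)$, one for each cone $\sigma$ in a
lattice $N$, such that
\begin{equation}\label{danilov}
\Td(X)=\sum_{\sigma\in\Sigma}\mu(\sigma)[V(\sigma)]
\end{equation}
whenever $X$ is the toric variety of a fan $\Sigma$ in $N$. Here $V(\sigma)$
is the orbit closure belonging to $\sigma$. The difficulty is that
$\mu(\sigma)$ is not allowed to depend on $\Sigma$.

Morelli \cite{Mor} proved that such numbers exist, and found an explicit
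solution with values in rational functions on Grassmannians. Pommersheim and
Thomas then gave a construction with values in $\Q$. This paper gives a short
proof of their main result, \cite[Theorem 1 and Corollary 1]{PT}, which
appears below as Theorem \ref{main} and Corollaries \ref{cordan} and
\ref{coradd}.

Much of the interest of the problem comes from lattice polytopes. By
Riemann--Roch, a solution of \eqref{danilov} counts the lattice points in such
a polytope $P$:
\begin{equation}\label{count}
\#(P)=\sum_F\mu(C(F,P))\lvol(F).
\end{equation}
In this sum $F$ runs over the faces of $P$, the cone $C(F,P)$ is the outer
normal cone at $F$, and volume is measured using the lattice in the affine
span of $F$. Formulas of this shape go back to McMullen \cite{McM}.

\medskip

The construction of \cite{PT} starts from a \emph{complement map} $\Psi$, such
as the one given by orthogonal complements for an inner product. Thomas
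\cite{Tho} showed that $\Psi$ makes the invariant cycles of a smooth toric
variety into a ring. Given $X$, one chooses a toric resolution $X'$, evaluates
the usual product formula for $\Td(X')$ in this ring, and pushes the result
forward to $X$. The theorem says that, when $\Psi$ is \emph{rigid}, the cycle
obtained does not depend on $X'$.

The original proof uses Pommersheim's Todd class formula for simplicial toric
varieties \cite{Pom}, a projection formula for cycles \cite{Tho}, and the weak
factorization theorem for toric birational maps \cite{W}. Later treatments go
through Euler--Maclaurin formulas. Berline and Vergne \cite{BV1,BV2} solved
Danilov's problem by attaching an analytic function to each cone, recursively,
using an inner product. Garoufalidis and Pommersheim \cite{GP} extended their
recursion to rigid complement maps. Fischer and Pommersheim \cite{FP1}
identified the values of these functions at the origin with the numbers of
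\cite{PT}, and in \cite{FP2} they gave an account free of toric geometry. That
account contains the simplest earlier proof of the full theorem known to us.
It builds an equivariant ring of cycles with power series coefficients, and
obtains the theorem as part of an interpolation formula between exponential
sums and exponential integrals, quoting the valuation theorems for both.

Our proof concerns one rational function of degree zero at a time. For a
non-singular $k$-dimensional cone $\tau$ with coordinates $x_1,\dots,x_k$, let
$R(\tau)$ be the degree $k$ Todd polynomial divided by $x_1\cdots x_k$. There
are three steps.
\begin{enumerate}
\item[(a)] The sum of $R(\tau)$ over a subdivision of a cone does not depend
on the subdivision (Lemma \ref{subdiv}).
\item[(b)] $R(\tau)$ is the coefficient of $[V(\tau)]$ plus a sum of fractions
of a shape prescribed by $\Psi$ (Lemma \ref{expand}).
\item[(c)] A sum of such fractions is never a non-zero constant
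(Lemma \ref{pole}).
\end{enumerate}
The theorem follows at once. We prove all three steps, and the only result
quoted in doing so is the additivity of the Euler characteristic. No
factorization of birational maps, equivariant cycles, exponential integrals or
interpolation formulas are needed.

Several of the ideas are borrowed. Step (a) is a consequence of classical work
on generating functions of cones \cite{Bri,Law,KP}, and our argument for it is
the standard one; compare \cite{BP}. The function $R(\tau)$ is essentially
Morelli's. For inner products, Guo, Paycha and Zhang \cite{GPZ1,GPZ2} recovered
the Berline--Vergne function by discarding the polar part of a generating
function, and Berline and Vergne took up this idea in \cite{BV3}. The division
procedure in (b) is that of \cite[\S4.2]{BV3}, and the inner product case of
(c) follows from the decomposition theorems of \cite{GPZ2} and
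\cite[Theorem 7.3]{BV3}. What we add is that the constant left by this division
can be read off directly in Thomas's ring, and that the uniqueness statement
required has a brief proof, valid for every rigid complement map. We do not
reprove the Euler--Maclaurin formulas of these papers, or the comparison with
\cite{Pom} that served as an intermediate step in \cite{PT}.

In the last section we read off formulas for $\mu$ in the two standard cases.
For a flag, $\mu$ is a value of $R$. For an inner product, it is the average of
$R$ over a complex sphere.

\section{The product of invariant cycles}

We first recall what is needed from \cite{Tho}. Our notation for toric
varieties follows \cite{Ful}. Let $N$ be a lattice of rank $n$, with dual $M$.
Cones in $N$ are rational, polyhedral and strictly convex, and their spans are
taken in $N_\Q=N\otimes\Q$. We write $\gamma\prec\tau$ if $\gamma$ is a face of
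$\tau$, possibly equal to $\tau$.

\begin{definition}
A \emph{complement map} $\Psi$ is defined on a set of cones closed under taking
faces. It assigns to each cone $\tau$ in this set a complement
$\Psi(\tau)\subset N_\Q$ to the span of $\tau$, in such a way that
$\Psi(\tau)\subset\Psi(\gamma)$ whenever $\gamma\prec\tau$. It is \emph{rigid}
if $\Psi(\tau)$ depends only on the span $L$ of $\tau$. In that case we also
write $\Psi(L)$ for $\Psi(\tau)$.
\end{definition}

In \cite{PT}, rigidity also requires that a cone with the same span as a cone
in the domain be itself in the domain. We shall not need this assumption.

Let $X$ be a toric variety with fan $\Sigma$, and let $Z_*(X)_\Q$ be the
rational vector space with basis the cycles $[V(\gamma)]$, $\gamma\in\Sigma$.
Suppose that $X$ is smooth and that $\Sigma$ lies in the domain of $\Psi$. Let
$\rho_1,\dots,\rho_r$ be the rays of $\Sigma$, with primitive generators $v_i$,
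and put $D_i=[V(\rho_i)]$. For $u\in M_\Q$, put $\dv(u)=\sum_i u(v_i)D_i$.

Given $D=\sum_i d_iD_i$ and $\gamma\in\Sigma$, there is exactly one
$u\in\Psi(\gamma)^\perp\subset M_\Q$ with $u(v_i)=d_i$ for all
$\rho_i\prec\gamma$. The divisor $D-\dv(u)$ meets $V(\gamma)$ properly, and
Thomas's product is their intersection:
\begin{equation}\label{product}
D\cdot[V(\gamma)]=\sum_j\bigl(d_j-u(v_j)\bigr)[V(\gamma+\rho_j)].
\end{equation}
The sum is over the rays $\rho_j\not\prec\gamma$, and we read $[V(\delta)]$ as
zero if $\delta\notin\Sigma$. Three properties are immediate from
\eqref{product}.
\begin{enumerate}
\item[A)] $D\cdot[V(\gamma)]$ involves only cones having $\gamma$ as a facet.
\item[B)] $D_j\cdot[V(\gamma)]=[V(\gamma+\rho_j)]$ if $\rho_j\not\prec\gamma$.
\item[C)] $\dv(u)\cdot[V(\gamma)]=0$ if $u\in\Psi(\gamma)^\perp$.
\end{enumerate}

The next result is needed in order to state the main theorem. We include a
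proof for completeness.

\begin{proposition}[\cite{Tho}]\label{ring}
The rule \eqref{product} makes $Z_*(X)_\Q$ a commutative $\Q$-algebra, with
unit $[X]$, generated by the $D_i$. The natural map to the rational Chow ring
of $X$ is a homomorphism.
\end{proposition}

\begin{proof}
We check that any two divisors commute when applied to $[V(\gamma)]$. The space
of divisors is spanned by the $D_j$ with $\rho_j\not\prec\gamma$ and the
$\dv(u)$ with $u\in\Psi(\gamma)^\perp$. Two divisors of the first kind commute
by B). One of the second kind kills $[V(\delta)]$ for every
$\delta\succ\gamma$, since $\Psi(\gamma)^\perp\subset\Psi(\delta)^\perp$. So if
either divisor is of the second kind, both orders give zero.

Thus $Z_*(X)_\Q$ is a module over $\Q[D_1,\dots,D_r]$. By B) it is generated by
$[X]$, so it is a quotient ring. The last assertion holds because $D-\dv(u)$ is
rationally equivalent to $D$.
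\end{proof}

\section{The cycle Todd class of a toric variety}

For $X$ smooth, as above, let
$$
\ctd(X)=\prod_{i=1}^r\frac{D_i}{1-e^{-D_i}}\in Z_*(X)_\Q .
$$
By A), the terms of degree $k$ give a cycle of codimension $k$, and those of
degree greater than $n$ vanish.

Now let $X$ be any toric variety, with fan $\Sigma$. Let $\Sigma'$ be a
non-singular subdivision of $\Sigma$ lying in the domain of $\Psi$, and let
$X'\to X$ be the corresponding resolution. Define $\ctd^{X'}(X)$ to be the
push-forward of $\ctd(X')$. Explicitly, if $c(\tau)$ is the coefficient of
$[V(\tau)]$ in $\ctd(X')$, then the coefficient of $[V(\sigma)]$ in
$\ctd^{X'}(X)$ is
\begin{equation}\label{push}
\sum_{\substack{\tau\in\Sigma',\ \tau\subset\sigma\\ \dim\tau=\dim\sigma}}
c(\tau).
\end{equation}

\begin{theorem}[Pommersheim--Thomas]\label{main}
If $\Psi$ is rigid, then for every toric variety $X$ the cycle $\ctd^{X'}(X)$
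is independent of $X'$. Moreover, the coefficient of $[V(\sigma)]$ in this
cycle is determined by $\sigma$ and $\Psi$ alone.
\end{theorem}

This coefficient is the \emph{Todd measure} $\mu(\sigma)$. It is defined
whenever $\sigma$ has a non-singular subdivision in the domain of $\Psi$, and
we call such a cone \emph{admissible}. Under the stronger form of rigidity used
in \cite{PT}, every cone in the domain is admissible. We postpone the proof of
the theorem to the next section, and first record its applications.

\begin{corollary}\label{cordan}
Let $\Psi$ be a rigid complement map.
\begin{enumerate}
\item[(i)] Formula \eqref{danilov} holds for every fan having a non-singular
subdivision in the domain of $\Psi$. In particular, if $\Psi$ is defined on all
cones, then $\mu$ solves Danilov's problem.
\item[(ii)] Formula \eqref{count} holds for every $n$-dimensional lattice
polytope in $M$ whose outer normal fan has such a subdivision.
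\end{enumerate}
\end{corollary}

\begin{proof}
We use three standard facts \cite[\S5.3]{Ful}. The Todd class of a smooth toric
variety is $\prod D_i/(1-e^{-D_i})$, computed in the Chow ring. A toric
resolution $X'\to X$ pushes $\Td(X')$ forward to $\Td(X)$. Finally, if
$\Td(X)=\sum r_\sigma[V(\sigma)]$ for the inner normal fan of a lattice
polytope, then the polytope has $\sum_F r_{\sigma(F)}\lvol(F)$ lattice points,
where $\sigma(F)$ is the inner normal cone at $F$.

The first two facts, with Proposition \ref{ring} and Theorem \ref{main},
give (i). The third, applied to $-P$, then gives (ii).
\end{proof}

\section{A partial fraction approach to cycle Todd classes}

Fix a rigid complement map $\Psi$ and a subspace $E\subset N_\Q$ of dimension
$k$. If $\tau$ is a non-singular cone spanning $E$, let
$x^\tau_1,\dots,x^\tau_k$ be the coordinates on $E$ dual to its primitive
generators. Define a rational function on $E$ by
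$$
R(\tau)=\frac{\td_k(x^\tau_1,\dots,x^\tau_k)}{x^\tau_1\cdots x^\tau_k},
$$
where $\td_k(x_1,\dots,x_k)$ is the part of degree $k$ of
$\prod_{i=1}^k x_i/(1-e^{-x_i})$. For an arbitrary cone $\sigma$ spanning $E$,
choose a non-singular subdivision $\Delta$ of $\sigma$ and put
$R(\sigma)=\sum R(\tau)$, summing over the maximal cones $\tau$ of $\Delta$.
The complement map plays no part in this definition.

\begin{lemma}\label{subdiv}
The function $R(\sigma)$ is independent of $\Delta$.
\end{lemma}

\begin{proof}
We use the additivity of the compactly supported Euler characteristic in the
following form: if a relatively open convex polyhedron $C$ is partitioned into
finitely many relatively open convex polyhedra $C_i$, all of these being
non-empty, then $(-1)^{\dim C}=\sum_i(-1)^{\dim C_i}$.

Let $M_E=\Hom(N\cap E,\Z)$. For a cone $\gamma$ in $E$, let $G_\gamma$ be the
formal sum of $e^{-m}$ over those $m\in M_E$ that are non-negative on $\gamma$.
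The relative interior $\sigma^\circ$ is partitioned by the relative interiors
$\gamma^\circ$ of the cones in a subset $\Delta^\circ$ of $\Delta$. For
$m\in M_E$, the set $\gamma^\circ\cap\{m<0\}$ is empty if $m$ is non-negative
on $\gamma$, and otherwise has the dimension of $\gamma$. Subtracting the Euler
relation for $\sigma^\circ\cap\{m<0\}$ from that for $\sigma^\circ$, we obtain,
one coefficient at a time,
\begin{equation}\label{euler}
(-1)^kG_\sigma=\sum_{\gamma\in\Delta^\circ}(-1)^{\dim\gamma}G_\gamma .
\end{equation}

Formal sums can be multiplied by elements of the group ring $\Q[M_E]$. For a
maximal cone $\tau$, put $q_\tau=\prod_i(1-e^{-x^\tau_i})$, so that
$q_\tau G_\tau=1$. If $\gamma$ is a proper face of $\tau$, then some $x^\tau_i$
vanishes on $\gamma$, so $e^{-x^\tau_i}G_\gamma=G_\gamma$ and
$q_\tau G_\gamma=0$. Hence, for any non-zero $Q\in\Q[M_E]$ divisible by all the
$q_\tau$, equation \eqref{euler} gives $QG_\sigma=\sum_\tau Q/q_\tau$.

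Given two subdivisions, we may use the same $Q$ for both. So the meromorphic
function $\sum_\tau 1/q_\tau$ is independent of $\Delta$. For general
$\xi\in E$, the coefficient of $t^0$ in the Laurent expansion of
$1/q_\tau(t\xi)$ is $R(\tau)(\xi)$, and the lemma follows.
\end{proof}

We now bring in the complement map.

\begin{definition}
Let $L$ be a subspace of $E$ of codimension $d\geq1$ that is spanned by a cone
in the domain of $\Psi$. An \emph{$L$-fraction} is a rational function on $E$
of the form
$$
\frac{p}{\ell_1\cdots\ell_d},
$$
where $\ell_1,\dots,\ell_d$ are linear forms on $E$ with common zero set $L$,
and $p$ is a homogeneous polynomial of degree $d$ in elements of
$\Psi(L)^\perp$, restricted to $E$. A rational function on $E$ is \emph{polar}
if it is a finite sum of $L$-fractions, where $L$ may vary from term to term.
\end{definition}

The polar functions form a vector space. We shall prove the following
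description of the cycle Todd class.

\begin{theorem}\label{const}
Let $X'\to X$ be as in Theorem \ref{main}, and let $\sigma\in\Sigma$ span $E$.
The coefficient of $[V(\sigma)]$ in $\ctd^{X'}(X)$ is the unique rational
number $c$ for which $R(\sigma)-c$ is polar.
\end{theorem}

The proof consists of two lemmas, one for existence and one for uniqueness.

\begin{lemma}\label{expand}
If $\tau\in\Sigma'$ spans $E$, then $R(\tau)-c(\tau)$ is polar.
\end{lemma}

\begin{proof}
Number the rays of $\Sigma'$ so that $\tau=\rho_1+\dots+\rho_k$, write
$x_i=x_i^\tau$, and let $S=\Q[x_1,\dots,x_k]$. For $\gamma\prec\tau$, put
$x_\gamma=\prod_{\rho_i\prec\gamma}x_i$, and let $S_\gamma\subset S$ be the
subalgebra generated by the restrictions to $E$ of the elements of
$\Psi(\gamma)^\perp$. Every linear form on $E$ agrees on $\gamma$ with such a
restriction, and so differs from it by a combination of the $x_j$ with
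$\rho_j\not\prec\gamma$. Summing over these $j$, we therefore have
$S=S_\gamma+\sum_jx_jS$, and hence
$$
x_\gamma S=x_\gamma S_\gamma+\sum_j x_{\gamma+\rho_j}S .
$$
Starting from $\gamma=\{0\}$ and applying this repeatedly, we can write
\begin{equation}\label{normal}
\td_k(x_1,\dots,x_k)=\sum_{\gamma\prec\tau}x_\gamma p_\gamma,
\qquad p_\gamma\in S_\gamma .
\end{equation}
Keeping only the terms of degree $k$, we may assume that $p_\gamma$ is
homogeneous of degree $k-\dim\gamma$. Then $p_\tau$ is a constant, and division
by $x_1\cdots x_k$ shows that $R(\tau)-p_\tau$ is polar.

It remains to see that $p_\tau=c(\tau)$. By A), the cycles $[V(\delta)]$ with
$\delta\not\prec\tau$ span an ideal $I$ of $Z_*(X')_\Q$, and $I$ contains $D_j$
for $j>k$. Consider the homomorphism $S\to Z_*(X')_\Q/I$ that sends $x_i$ to
$D_i$. It sends the left side of \eqref{normal} to the image of the codimension
$k$ part of $\ctd(X')$, which is $c(\tau)[V(\tau)]$. It sends $x_\gamma$ to
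$[V(\gamma)]$, by B), and it sends $u|_E=\sum_{i\leq k}u(v_i)x_i$ to $\dv(u)$.
By C), it therefore kills $x_\gamma p_\gamma$ whenever $\gamma\neq\tau$. So the
right side of \eqref{normal} is sent to $p_\tau[V(\tau)]$. Since
$[V(\tau)]\notin I$, the two coefficients agree.
\end{proof}

\begin{lemma}\label{pole}
A polar function that is constant is zero.
\end{lemma}

\begin{proof}
Suppose that a non-zero constant equals $\sum_Lg_L$, where $g_L$ is a sum of
$L$-fractions. Discard every $g_L$ that is identically zero. Among the
subspaces that remain, choose $L$ of largest codimension $d$.

Since $E=L\oplus(\Psi(L)\cap E)$, we may write a point of $E$ as $a+b$, with
$a\in L$ and $b\in\Psi(L)\cap E$. Choose this point generally, so that no
denominator vanishes at $a+b$, so that $g_L(a+b)\neq0$, and so that a linear
form occurring in a denominator vanishes at $a$ only if it vanishes on $L$.
Now restrict to the line $a+tb$.

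Along this line the numerator of an $L$-fraction is constant, and each factor
of its denominator is proportional to $t$. Thus
$$
g_L(a+tb)=t^{-d}g_L(a+b)
$$
has a pole of order exactly $d$ at $t=0$. Any other fraction that remains is an
$L'$-fraction with $L'\neq L$, and has at most $d$ linear factors in its
denominator. For it to have a pole of order at least $d$ at $t=0$, there would
have to be exactly $d$ factors, all vanishing on $L$, and this would force
$L'=L$. So nothing cancels the pole of $g_L$, and the sum is not constant.
\end{proof}

Rigidity is what allows a single direction $b$ to serve for all the
$L$-fractions, whichever cones they come from.

\begin{proof}[Proof of Theorems \ref{const} and \ref{main}]
The cones of $\Sigma'$ contained in $\sigma$ form a non-singular subdivision of
$\sigma$. Sum Lemma \ref{expand} over its maximal cones. By Lemma
\ref{subdiv}, this shows that $R(\sigma)-c$ is polar, where $c$ is the
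coefficient \eqref{push}. By Lemma \ref{pole}, no other constant has this
property. This proves Theorem \ref{const}. The property refers only to $\sigma$
and $\Psi$, so Theorem \ref{main} follows.
\end{proof}

\begin{corollary}[Additivity]\label{coradd}
Let $\sigma,\sigma_1,\dots,\sigma_s$ be admissible cones of equal dimension. If
the $\sigma_i$ have union $\sigma$ and disjoint relative interiors, then
$\mu(\sigma)=\sum_i\mu(\sigma_i)$.
\end{corollary}

\begin{proof}
Cut $\sigma$ along the spans of the facets of all the $\sigma_i$, and refine
the result to a non-singular fan. This fan subdivides each $\sigma_i$. It need
not lie in the domain of $\Psi$, but Lemma \ref{subdiv} applies to it, and
gives $R(\sigma)=\sum_iR(\sigma_i)$. By Theorem \ref{const}, the constant
$\mu(\sigma)-\sum_i\mu(\sigma_i)$ is polar, so it vanishes by Lemma \ref{pole}.
\end{proof}

\begin{example}
Take $N=\Z^2$ with coordinates $x,y$, and let $\Psi$ be given by orthogonal
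complements for the standard inner product. For the positive quadrant $\sigma$,
$$
R(\sigma)=\frac14+\frac{x}{12y}+\frac{y}{12x}.
$$
The last two terms are polar, so $\mu(\sigma)=1/4$. Now subdivide $\sigma$
along the ray through $(1,1)$. The lower cone $\tau$ has coordinates $x-y$ and
$y$, and
$$
R(\tau)=\frac14+\frac{x-y}{12y}+\frac{y}{12(x-y)}
=\frac18+\frac{x}{12y}+\frac{x+y}{24(x-y)}.
$$
Hence $\mu(\tau)=1/8$. The formula for the upper cone is obtained by exchanging
$x$ and $y$. When the two are added, the fractions belonging to the new ray
cancel, and the constants sum to $1/4$.
\end{example}

\section{Todd measures induced by flags and by inner products}

By Theorem \ref{const}, a linear operation that fixes constants and kills the
polar terms will turn $R(\sigma)$ into $\mu(\sigma)$. Each of the two standard
kinds of complement map comes with such an operation. In this section $\sigma$
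is a cone of dimension $k\geq1$ with span $E$.

A complete flag $F_0\subset\dots\subset F_n$ in $N_\Q$ defines a rigid
complement map by $\Psi(\gamma)=F_{n-\dim\gamma}$. Its domain consists of the
cones each of whose faces $\gamma$ spans a complement to $F_{n-\dim\gamma}$. We
recover the formula that is identified with Morelli's in
\cite[Theorem 3 and Corollary 2]{PT}.

\begin{corollary}\label{corflag}
Let $\Psi$ be induced by a complete flag, and let $\sigma$ be admissible. If
$\xi$ spans the line $F_{n-k+1}\cap E$, then $\mu(\sigma)=R(\sigma)(\xi)$.
\end{corollary}

\begin{proof}
It suffices to treat a non-singular cone $\tau$ in the domain of $\Psi$. The
span of each facet of $\tau$ is complementary to $F_{n-k+1}$, so no $x_i^\tau$
vanishes at $\xi$. For each proper face $\gamma$ we have $\xi\in\Psi(\gamma)$,
so $p_\gamma(\xi)=0$ in \eqref{normal}. Thus $R(\tau)(\xi)=p_\tau=\mu(\tau)$.
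\end{proof}

The Todd measure of an inner product is the average of this formula over all
complex directions $\xi$. We have not seen this stated elsewhere.

\begin{corollary}
Let $\Psi$ be given by orthogonal complements for an inner product on $N_\Q$,
and extend the inner product to a Hermitian one on $E\otimes\C$. Then
$\mu(\sigma)$ is the mean value of $R(\sigma)$ on the unit sphere of
$E\otimes\C$.
\end{corollary}

\begin{proof}
All the functions involved are homogeneous of degree zero, so we may average
against the standard Gaussian measure instead. An $L$-fraction is integrable,
because the factors of its denominator are linearly independent and $1/|z|$ is
locally integrable on $\C$. The unitary map that fixes $L\otimes\C$ and
multiplies its orthogonal complement by $e^{i\theta}$ preserves the measure,
and multiplies the fraction by $e^{-id\theta}$. Since $d\geq1$, the fraction
has mean zero. Now apply Theorem \ref{const}.
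\end{proof}

\end{document}
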